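\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,esint}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\title[Gaussian lower bounds without Poincar\'e inequalities]{Gaussian lower bounds through gradient estimates, without Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bernicot, Coulhon and Frey, the $L^p$ gradient estimate $(G_p)$ and the Poincar\'e inequality $(P_p)$, $p\ge2$, imply two-sided Gaussian heat kernel bounds on a doubling Dirichlet space. For complete non-compact spaces with continuous harmonic functions, we replace $(P_p)$ by the on-diagonal upper bound and a metric condition, which is automatic when $p$ exceeds the doubling exponent. We also strengthen the conclusion to $(P_{p'})$, where $p'=p/(p-1)$. Both exponents are optimal for $p>2$. The main step is that the upper bound alone yields $(P_q)$ for all $q\geq2$ above the doubling exponent. In contrast with the case $p=\infty$, the upper bound cannot be dropped: it fails on a complete doubling surface whose Riesz transform is bounded on $L^p$ for all $1<p<\infty$.
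\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

\subsection{The setting}
The model case for this paper is the Laplace--Beltrami operator of a complete, connected, non-compact Riemannian manifold. Since smoothness plays almost no role, we use the language of Dirichlet forms, for which we refer to \cite{GSC}.

Let $M$ be a locally compact separable metrisable space and $\mu$ a Radon measure with full support. We write $|E|=\mu(E)$ and $f_E=\fint_Ef\,d\mu=|E|^{-1}\int_Ef\,d\mu$. Let $(\cE,\cF)$ be a strongly local regular Dirichlet form on $L^2(M,\mu)$ with non-negative generator $\cL$. We suppose that it has a ``carr\'e du champ'' $\Gamma$, so that $\cE(f,g)=\int_M\Gamma(f,g)\,d\mu$, and we put $|\nabla f|=\Gamma(f,f)^{1/2}$. We also suppose that the intrinsic distance $d$ is finite, complete and unbounded, and induces the topology of $M$. Then $(M,d)$ is geodesic, closed balls are compact, and every $k$-Lipschitz function $f$ lies in $\cF_{\loc}$ and satisfies $|\nabla f|\le k$.

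Balls $B=B(x,r)$ are open, $\lambda B=B(x,\lambda r)$ and $V(x,r)=|B(x,r)|$. The radius of a ball named $B$ is always $r$. The last standing assumption is
\begin{equation}\tag{$V\!D$}\label{VD}
V(x,2r)\le C_DV(x,r),\qquad x\in M,\ r>0,
\end{equation}
which gives, for some $\nu>0$,
\begin{equation}\tag{$V\!D_\nu$}\label{VDnu}
V(x,r)\lesssim (r/s)^\nu V(x,s),\qquad x\in M,\ r\ge s>0.
\end{equation}
A space with all these properties will be called a \emph{doubling Dirichlet space}.

Let $\cF_0(B)$ be the closure in $\cF$ of the functions with compact support in $B$. A function $u\in\cF_{\loc}$ is harmonic in $B$ if $\cE(u,v)=0$ for all $v\in\cF_0(B)$. At one point we need the qualitative condition
\begin{equation}\tag{$C$}\label{C}
\text{every function harmonic in a ball has a continuous version there.}
\end{equation}
It holds on every smooth, possibly weighted, Riemannian manifold.

\subsection{Gaussian estimates}
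Let $p_t$ denote the kernel of $e^{-t\cL}$. We consider the following estimates, for all $t>0$ and a.e.\ $x,y\in M$:
\begin{gather}
p_t(x,y)\lesssim \big(V(x,\sqrt t)\,V(y,\sqrt t)\big)^{-1/2},\tag{$DU\!E$}\label{DUE}\\
p_t(x,y)\lesssim V(x,\sqrt t)^{-1}\exp\big(-c\,d^2(x,y)/t\big),\tag{$U\!E$}\label{UE}\\
p_t(x,y)\gtrsim V(x,\sqrt t)^{-1}\exp\big(-C\,d^2(x,y)/t\big).\tag{$LE$}\label{LE}
\end{gather}
On a doubling Dirichlet space, \eqref{DUE} is equivalent to \eqref{UE}, and also to the existence of $\sigma>2$ such that
\begin{equation}\label{sob}
\Big(\fint_B|f|^\sigma d\mu\Big)^{1/\sigma}\lesssim r\Big(\fint_B|\nabla f|^2d\mu\Big)^{1/2}
\end{equation}
for all balls $B$ and all $f\in\cF_0(B)$; see \cite{S,St,BCS}. The conjunction of \eqref{UE} and \eqref{LE} is strictly stronger. By \cite{Gr,S,St}, it is equivalent to the case $q=2$ of the Poincar\'e inequality
\begin{equation}\tag{$P_q$}
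\Big(\fint_B|f-f_B|^qd\mu\Big)^{1/q}\lesssim r\Big(\fint_B|\nabla f|^qd\mu\Big)^{1/q},\qquad f\in\cF.
\end{equation}
Since $M$ is geodesic and doubling, a given function $f$ satisfies $(P_q)$, $1\le q<\infty$, as soon as
\begin{equation}\label{weakP}
\fint_B|f-f_B|\,d\mu\lesssim r\Big(\fint_{\lambda B}|\nabla f|^qd\mu\Big)^{1/q}
\end{equation}
for some fixed $\lambda\ge1$ and all balls $B$, with control of the constants \cite[Section 9]{HK}. In particular $(P_q)$ gets weaker as $q$ grows.

\subsection{Gradient estimates and Poincar\'e inequalities}
Following \cite{ACDH}, consider the estimates
\begin{gather}
\||\nabla e^{-t\cL}f|\|_p\lesssim t^{-1/2}\|f\|_p,\qquad t>0,\ f\in L^2\cap L^p,\tag{$G_p$}\\
\||\nabla f|\|_p\lesssim\|\cL^{1/2}f\|_p,\qquad f\in\cF.\tag{$R_p$}
\end{gather}
Both hold for $p=2$. The second is the $L^p$ boundedness of the Riesz transform, and for $1<p<\infty$ it implies the first by analyticity. On a doubling Dirichlet space, \eqref{UE} implies $(R_p)$ for $1<p\le2$ \cite{CD,Si}, and under $(P_2)$ the conditions $(G_p)$ and $(R_p)$ are equivalent for $2<p<\infty$ \cite[Theorem 1.9]{CJKS}.

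Our starting point is the theorem of Bernicot, Coulhon and Frey \cite[Theorem 1.1]{BCF}:
\begin{equation}\label{bcf}
(G_p)+(P_p)\ \Longrightarrow\ \eqref{UE}+\eqref{LE},\qquad 2\le p<\infty.
\end{equation}
A version for polynomial volume growth and $p>\nu$ goes back to Coulhon \cite[Theorem 5.2]{Co}. For $p=\infty$ no Poincar\'e inequality is needed. Coulhon and Sikora \cite[Corollary 2.2]{CS} obtained \eqref{LE} on doubling manifolds from $(G_\infty)$ and \eqref{DUE}. Very recently, Baudoin and Yang \cite[Theorems A and C]{BY} showed that, if the heat kernel is continuous and positive, \eqref{VD} and $(G_\infty)$ alone imply \eqref{UE}, \eqref{LE} and even $(P_1)$.

For finite $p$, the results known to us all rest on some Poincar\'e inequality or curvature bound. The closest to ours is due to Jiang \cite[Theorems 1.11 and 2.3]{J}. On a doubling manifold, he derives $(P_p)$ for $p>\max(\nu,2)$ from the $L^2$ Poincar\'e inequality on all balls remote from a compact set. There $\nu$ need only be a doubling exponent at large scales.

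\subsection{Main results}
We examine how much of the theory for $p=\infty$ survives for finite $p$. For a Borel set $E$ and $s>0$, put
\[
\partial_sE=\{x\in M:\ d(x,E)<s\ \text{ and }\ d(x,M\setminus E)<s\}.
\]
Given $\theta>0$, we say that \eqref{I} holds if, for all balls $B$, all Borel sets $E$ and $0<s\le r$,
\begin{equation}\tag{$I_\theta$}\label{I}
|2B\cap\partial_sE|\gtrsim (s/r)^\theta\min\big(|B\cap E|,|B\setminus E|\big).
\end{equation}
Informally, a ball cannot be cut by a set of codimension larger than $\theta$. Related conditions in codimension one characterise $(P_1)$, see \cite{CC}. Condition \eqref{I} involves only $d$ and $\mu$, and \emph{$(I_\nu)$ is an automatic consequence of \eqref{VDnu}} (Lemma \ref{lem:I}).

In Section \ref{sec:poincare} we show that the heat kernel upper bound turns \eqref{I} into a Poincar\'e inequality. No gradient estimate is involved.

\begin{theorem}\label{thm:A}
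Let $M$ be a doubling Dirichlet space satisfying \eqref{DUE} and \eqref{I}; one may always take $\theta=\nu$. If $2\le q<\infty$ and $q>\theta$, then $(P_q)$ holds for all continuous $f\in\cF$. In particular, if $\theta<2$, then \eqref{LE} holds.
\end{theorem}

Section \ref{sec:lower} feeds this into the reverse H\"older argument of \cite{BCF}, and Section \ref{sec:dual} uses duality to go below the exponent $2$. Together they prove our main result.

\begin{theorem}\label{thm:B}
Let $M$ be a doubling Dirichlet space satisfying $(G_p)$ for some $p\in[2,\infty)$, and let $p'=p/(p-1)$. The following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{DUE} and \eqref{C} hold, and \eqref{I} holds for some $\theta<p$;
\item[(ii)] \eqref{UE} and \eqref{LE} hold;
\item[(iii)] $(P_{p'})$ holds;
\item[(iv)] $(P_p)$ holds.
\end{enumerate}
In particular, on a complete connected non-compact Riemannian manifold, for $p\ge2$ and $p>\nu$,
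\begin{equation}\label{main}
\eqref{VDnu}+\eqref{DUE}+(G_p)\ \Longrightarrow\ \eqref{LE}+(P_{p'}).
\end{equation}
\end{theorem}

The new implications are those from (i) to (ii) and (iii). They contain \eqref{bcf} on such manifolds. Indeed, $(G_p)+(P_p)$ gives \eqref{DUE} by the first step of \cite{BCF} (Proposition 2.1 there), and $(P_p)$ gives \eqref{I} for some $\theta<p$ by \cite{KZ} and Lemma \ref{lem:I}.

In view of \cite{BY}, one would like to erase \eqref{DUE} from \eqref{main}, at least for large $p$. Section \ref{sec:surface} shows that this is impossible, and Section \ref{sec:sharp} shows that the exponents cannot be improved.

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item[(a)] There is a complete Riemannian metric of bounded curvature on $\R^2$ which satisfies \eqref{VDnu} for every $\nu>2$, as well as $(R_p)$ and $(G_p)$ for every $p\in(1,\infty)$, but satisfies neither \eqref{DUE} nor $(P_q)$ for any $q<\infty$.
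\item[(b)] For every $p>2$ there is a weighted line which satisfies \eqref{VDnu} with $\nu=p$, \eqref{DUE} and $(G_p)$, but not \eqref{LE}.
\item[(c)] For every $p>2$ and $1\le q<p'$ there is a doubling weighted line which satisfies $(G_p)$ and $(P_{p'})$, but not $(P_q)$.
\end{enumerate}
\end{theorem}

\section{From heat kernel upper bounds to Poincar\'e inequalities}\label{sec:poincare}

We first list situations where \eqref{I} holds. The third one shows that our results cover the manifolds of \cite[Theorem 1.11]{J}.

\begin{lemma}\label{lem:I}
Let $M$ be a doubling Dirichlet space.
\begin{enumerate}
\item[(a)] \eqref{VDnu} implies $(I_\nu)$.
\item[(b)] $(P_q)$ implies $(I_q)$, even with $B$ in place of $2B$.
\item[(c)] If \eqref{VDnu} holds for $r\ge s\ge1$ and $(P_2)$ holds on balls of radius at most $1$, then \eqref{I} holds with $\theta=\max(\nu,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
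(a) We may assume that $B$ meets both $E$ and its complement. Being connected, it contains a boundary point $z$ of $E$. Then $B(z,s)\subset 2B\cap\partial_sE$ and $V(z,s)\gtrsim(s/r)^\nu|B|$.

(b) The function $f=(1-2d(\cdot,E)/s)_+$ is $(2/s)$-Lipschitz. Near each point outside $\partial_sE$ it is constant and equal to $\one_E$. Hence
\[
\min\big(|B\cap E|,|B\setminus E|\big)\lesssim\int_B|\one_E-f|^qd\mu+\int_B|f-f_B|^qd\mu\lesssim (r/s)^q|B\cap\partial_sE|.
\]

(c) By the above, only the case $s<1<r$ remains. Spheres are null sets in a geodesic doubling space, so $y\mapsto|E\cap B(y,1)|/V(y,1)$ is continuous. If it equals $1/2$ at some $y\in B$, then (b) on $B(y,1)$ gives $|2B\cap\partial_sE|\gtrsim s^2r^{-\nu}|B|$. Otherwise, replacing $E$ by its complement if necessary, it is less than $1/2$ throughout $B$. Summing (b) over a boundedly overlapping cover of $B$ by unit balls centred in $B$, we get $|2B\cap\partial_sE|\gtrsim s^2|B\cap E|$.
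\end{proof}

The proof of Theorem \ref{thm:A} has two parts. By \eqref{DUE}, a function stays close to boundedly many values at the points where its gradient is small in a suitable sense. Some level set therefore avoids these points. We then use \eqref{I} to see that this level set is too small to cut off a large part of the ball.

For $f\in\cF_{\loc}$, put
\[
W_rf(x)=\sum_{j\ge0}2^{-j}r\Big(\fint_{B(x,2^{-j}r)}|\nabla f|^2d\mu\Big)^{1/2}.
\]
In the next proof the levels are chosen as in the iteration of Kilpel\"ainen and Mal\'y \cite{KM}.

\begin{lemma}\label{lem:point}
Assume \eqref{DUE}. There is $C_0$ such that, if $v\in\cF_{\loc}$ is bounded, non-negative and continuous at $x$, then for all $r>0$
\[
v(x)\le C_0\Big(\fint_{B(x,r)}v^2d\mu\Big)^{1/2}+C_0W_rv(x).
\]
\end{lemma}

\begin{proof}
We may assume $W_rv(x)<\infty$. Let $e_j$ be the $j$-th term of this series and $B_j=B(x,2^{-j}r)$. For $A>1$ to be chosen, define $t_0=0$ and
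\[
m_j=\Big(\fint_{B_j}(v-t_j)_+^2\,d\mu\Big)^{1/2},\qquad t_{j+1}=t_j+Am_j.
\]
Chebyshev's inequality gives $|B_j\cap\{v>t_{j+1}\}|\le A^{-2}|B_j|$. Let $0\le\chi_j\le1$ be compactly supported in $B_j$, equal to $1$ on $B_{j+1}$, and $(2^{j+2}/r)$-Lipschitz. H\"older's inequality and \eqref{sob}, applied to $\chi_j(v-t_{j+1})_+$, give
\[
m_{j+1}\le CA^{-(1-2/\sigma)}(e_j+m_j).
\]
Fix $A$ so that the coefficient is at most $1/2$. Then $\sum_jm_j\le2m_0+W_rv(x)$. Therefore $m_j\to0$, and $t_j$ increases to a limit $t_\infty\le A(2m_0+W_rv(x))$. By continuity $m_j\to(v(x)-t_\infty)_+$, so $v(x)\le t_\infty$.
\end{proof}

\begin{lemma}\label{lem:few}
Assume \eqref{DUE}. There is an integer $N$ with the following property. Let $f\in\cF$ be continuous on $5B$, and let $m\in\R$, $\tau>0$. Then one of the $N$ numbers $m+4C_0\tau i$, $0\le i<N$, is not a value of $f$ on the set $\{z\in\overline{4B}:W_rf(z)\le\tau\}$.
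\end{lemma}

\begin{proof}
Let $z$ be in this set and $v=(2C_0\tau-|f-f(z)|)_+$. Since $|\nabla v|\le|\nabla f|$, Lemma \ref{lem:point} gives $\fint_{B(z,r)}v^2d\mu\ge\tau^2$. Since $v\le2C_0\tau$, it follows that
\[
\big|5B\cap\{|f-f(z)|<2C_0\tau\}\big|\ge(2C_0)^{-2}V(z,r)\ge c\,|5B|,
\]
where $c>0$ depends only on $C_0$ and $C_D$. Values $f(z)$ at mutual distance at least $4C_0\tau$ give disjoint sets, so any $N>1/c$ will do.
\end{proof}

We shall use \eqref{I} as a mean value inequality. For a Borel set $U$, put
\[
\omega_U(x,s)=\fint_{B(x,s)}\fint_{B(x,s)}|\one_U(a)-\one_U(b)|\,d\mu(a)\,d\mu(b).
\]
This equals $2\delta(1-\delta)$, where $\delta$ is the proportion of $U$ in $B(x,s)$.

\begin{lemma}\label{lem:mean}
Assume \eqref{I}. There is $C_1$ such that, for all Borel sets $U$, $x\in M$, $r>0$ and $0<\eps\le1/2$,
\[
\omega_U(x,r)\le C_1\eps^{-\theta}\fint_{B(x,2r)}\omega_U(y,\eps r)\,d\mu(y).
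\]
\end{lemma}

\begin{proof}
Put $B=B(x,r)$, $s=\eps r/2$, $X=\int_{2B}\omega_U(y,2s)\,d\mu(y)$ and
\[
E=\{y\in M:\ |U\cap B(y,s)|>V(y,s)/2\}.
\]
If $y\in\partial_sE$, then $B(y,2s)$ contains two balls of radius $s$, one centred in $E$ and one centred outside $E$. By doubling, $\omega_U(y,2s)\gtrsim1$. Thus $|2B\cap\partial_sE|\lesssim X$.

If $a$ lies in the symmetric difference $E\triangle U$, then $\one_U\ne\one_U(a)$ on at least half of $B(a,s)$. Hence
\[
|B\cap(E\triangle U)|\le2\int_B\fint_{B(a,s)}|\one_U(a)-\one_U(b)|\,d\mu(b)\,d\mu(a)\lesssim X.
\]
For the last step, apply Fubini's theorem to $X$: if $a\in B$ and $b,y\in B(a,s)$, then $y\in2B$, $a,b\in B(y,2s)$ and $V(y,2s)\simeq V(a,s)$. Finally, \eqref{I} for the set $E$ gives
\[
|B|\,\omega_U(x,r)\le2\min\big(|B\cap E|,|B\setminus E|\big)+2|B\cap(E\triangle U)|\lesssim\eps^{-\theta}X.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:weak}
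Assume \eqref{DUE} and \eqref{I}, and let $2\le q<\infty$, $q>\theta$. If $f\in\cF$ is continuous on $10B$ and $m$ is a median of $f$ on $B$, then
\begin{equation}\label{weaktype}
\big|B\cap\{|f-m|>T\}\big|\lesssim\frac{r^q}{T^q}\int_{10B}|\nabla f|^qd\mu,\qquad T>0.
\end{equation}
Consequently, for $1\le a<q$,
\begin{equation}\label{aq}
\Big(\fint_B|f-f_B|^ad\mu\Big)^{1/a}\lesssim r\Big(\fint_{10B}|\nabla f|^qd\mu\Big)^{1/q}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\alpha\in(\theta,q)$, and then $\eps\le1/2$ so small that $A=C_1\eps^{-\theta}$ satisfies $AC_D\eps^\alpha\le1/2$. Write $B=B(x_0,r)$ and
\[
s_n=\eps^nr,\qquad g=(r|\nabla f|/T)^q,\qquad J=\frac1{|B|}\int_{10B}g\,d\mu.
\]
We may assume $J<\infty$.

\emph{Step 1: choice of a level.} Call $z\in\overline{4B}$ \emph{good} if $\fint_{B(z,s_n)}g\,d\mu\le C_D^4\eps^{-n\alpha}$ for all $n\ge0$. For such a point, doubling and $q\ge2$ give
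\[
s\Big(\fint_{B(z,s)}|\nabla f|^2d\mu\Big)^{1/2}\lesssim T(s/r)^{1-\alpha/q},\qquad0<s\le r.
\]
Hence $W_rf(z)\le C_2T$, with $C_2$ independent of $f$, $B$ and $T$. By Lemma \ref{lem:few}, there is $t\in[m,m+4C_0C_2NT]$ which is not the value of $f$ at any good point. Put $U=10B\cap\{f>t\}$ and $\omega_n=\omega_U(\cdot,s_n)$. We claim that
\begin{equation}\label{claim}
\omega_0(x_0)\le2J.
\end{equation}

\emph{Step 2: iteration.} Let $K_nh(x)=\fint_{B(x,2s_n)}h\,d\mu$, let
\[
Z_n=\Big\{y\in4B:\ \fint_{B(y,6s_n)}g\,d\mu>\eps^{-n\alpha}\Big\},
\]
and let $Y_n$ be the operator of multiplication by $\one_{M\setminus Z_n}$. We have $\omega_n\le\one_{Z_n}+Y_n\omega_n$, and $\omega_n\le AK_n\omega_{n+1}$ by Lemma \ref{lem:mean}. By induction, for every $k\ge1$,
\begin{equation}\label{iter}
\omega_0\le\one_{Z_0}+\sum_{n=1}^kA^nK_0\cdots K_{n-1}\one_{Z_n}+A^k\,Y_0K_0\,Y_1K_1\cdots Y_{k-1}K_{k-1}\,Y_k\omega_k.
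\end{equation}
By Fubini's theorem, averaging over balls of a fixed radius has norm at most $C_D$ on $L^1$. Hence $|Z_n|\le C_D\eps^{n\alpha}J|B|$. Since $K_0h(x_0)\le\|h\|_1/|B|$, we get
\[
A^nK_0\cdots K_{n-1}\one_{Z_n}(x_0)\le(AC_D\eps^\alpha)^nJ\le2^{-n}J.
\]
Also $\one_{Z_0}(x_0)\le J$. So \eqref{claim} follows if the last term of \eqref{iter} vanishes at $x_0$ for some $k$.

\emph{Step 3: the remainder.} Suppose that it vanishes for no $k$. For each $k$ there are then points $x_0^k=x_0,x_1^k,\dots,x_k^k$ such that
\[
x_n^k\notin Z_n\ \ (n\le k),\qquad d(x_n^k,x_{n+1}^k)<2s_n\ \ (n<k),\qquad\omega_k(x_k^k)>0.
\]
As $2s_n\le4(s_n-s_{n+1})$, these points and the ball $B(x_k^k,s_k)$ lie in $4B$. That ball is connected and meets both $\{f>t\}$ and $\{f\le t\}$, so it contains a point $z_k$ with $f(z_k)=t$. Note that $d(x_n^k,z_k)\le4s_n$ for $n\le k$.

Let $z\in\overline{4B}$ be a limit point of $(z_k)$, so that $f(z)=t$. Given $n$, choose $k\ge n$ with $d(z,z_k)<s_n$. Then
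\[
B(z,s_n)\subset B(x_n^k,6s_n)\subset B(z,16s_n).
\]
Since $x_n^k\in4B\setminus Z_n$, this gives $\fint_{B(z,s_n)}g\,d\mu\le C_D^4\eps^{-n\alpha}$. Thus $z$ is good, contrary to the choice of $t$, and \eqref{claim} is proved.

Since $t\ge m$, the set $U$ occupies at most half of $B$. Therefore
\[
|B\cap\{f>m+4C_0C_2NT\}|\le|B\cap U|\le|B|\,\omega_0(x_0)\le2J|B|.
\]
The same applies to $-f$, and \eqref{weaktype} follows on rescaling $T$. Integration in $T$ gives \eqref{aq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For continuous $f\in\cF$, the case $a=1$ of \eqref{aq} is \eqref{weakP}, which gives $(P_q)$. If $\theta<2$ we may take $q=2$. Continuous functions are dense in $\cF$, so $(P_2)$ holds on all of $\cF$, and \eqref{LE} follows.
\end{proof}

\section{From gradient estimates to heat kernel lower bounds}\label{sec:lower}

With Proposition \ref{prop:weak} in hand we can follow \cite[Sections 5 and 6]{BCF}. We give the details, because our Poincar\'e inequality is available only for continuous functions. The first lemma and its proof are adapted from \cite[Proposition 5.4]{BCF}; see also \cite{CJKS}.

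\begin{lemma}\label{lem:cacc}
Assume \eqref{DUE} and $(G_p)$ for some $p\in(2,\infty)$. If $u\in\cF_{\loc}$ is harmonic in $8B$, then
\[
\Big(\fint_B|\nabla u|^pd\mu\Big)^{1/p}\lesssim\frac1r\Big(\fint_{8B}u^2d\mu\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By the mean value inequality \cite[Proposition A.2]{BCF}, $\|u\|_{L^\infty(4B)}\lesssim(\fint_{8B}u^2d\mu)^{1/2}$. Let $v=\chi u$, where $0\le\chi\le1$ is Lipschitz, equal to $1$ on $3B$ and supported in $4B$.

Take an even Schwartz function $\varphi$ with $\varphi(0)=1$ and Fourier transform supported in $[-1,1]$. By the Paley--Wiener theorem, the Fourier transform of $\psi(\xi)=(1-\varphi(\xi))/\xi^2$ is supported there too. If $h\in L^2$ vanishes outside $B$, finite propagation speed \cite{Si} shows that $\psi(r\sqrt\cL)h\in\cF_0(3B)$. Hence
\[
\langle v-\varphi(r\sqrt\cL)v,h\rangle=r^2\cE\big(v,\psi(r\sqrt\cL)h\big)=0,
\]
that is, $u=\varphi(r\sqrt\cL)v$ on $B$.

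The operators $(1+r^2\cL)\varphi(r\sqrt\cL)$ are uniformly bounded on $L^p$ by \eqref{UE} and \cite[Theorem 3.1]{DOS}. Integrating $(G_p)$ gives $\||\nabla(1+r^2\cL)^{-1}h|\|_p\lesssim r^{-1}\|h\|_p$. Thus
\[
\||\nabla u|\|_{L^p(B)}\lesssim r^{-1}\|v\|_p\lesssim r^{-1}|B|^{1/p}\|u\|_{L^\infty(4B)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:harm}
Let $2<p<\infty$. Assume $(G_p)$, \eqref{DUE}, \eqref{C}, and \eqref{I} for some $\theta<p$. Then every $u\in\cF$ harmonic in $20B$ satisfies
\begin{equation}\label{harmP}
\fint_B|u-u_B|\,d\mu\lesssim r\fint_{20B}|\nabla u|\,d\mu.
\end{equation}
Moreover, $(P_2)$ holds.
\end{proposition}

\begin{proof}
Fix $q$ with $\max(\theta,2)<q<p$. Let $B'$ be a ball with $80B'\subset20B$. By \eqref{C}, $u$ is continuous on $80B'$. Apply Lemma \ref{lem:cacc} to $u-u_{8B'}$, and then \eqref{aq} with $a=2$ on $8B'$. We find that $|\nabla u|\in L^p(B')$ and
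\[
\Big(\fint_{B'}|\nabla u|^pd\mu\Big)^{1/p}\lesssim\Big(\fint_{80B'}|\nabla u|^qd\mu\Big)^{1/q}.
\]
Lemma \ref{lem:RH}, applied to the ball $10B$, gives $(\fint_{10B}|\nabla u|^pd\mu)^{1/p}\lesssim\fint_{20B}|\nabla u|\,d\mu$. Together with \eqref{aq}, this is \eqref{harmP}.

Now let $f\in\cF$. By \eqref{sob}, $\cF_0(20B)$ is a Hilbert space for $\cE$. So there is $w\in\cF_0(20B)$ such that $u=f-w$ is harmonic in $20B$, and
\[
r^{-1}\|w\|_2\lesssim\||\nabla w|\|_2\le\||\nabla f|\|_{L^2(20B)}.
\]
Combining this with \eqref{harmP} for $u$, we obtain \eqref{weakP} for $f$ with $q=2$, hence $(P_2)$.
\end{proof}

\begin{rem}
In the abstract setting \eqref{C} cannot be omitted. On $\R$ with the measure $x^2dx$, the semigroup is the direct sum of two copies of the radial heat semigroup of $\R^3$. It satisfies \eqref{DUE} and $(G_p)$ for all $p$, but $p_t(x,y)=0$ when $xy<0$.
\end{rem}

\section{The Poincar\'e inequality with the conjugate exponent}\label{sec:dual}

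The right-hand side of \eqref{harmP} is an $L^1$ average. To reach $(P_{p'})$, it is therefore enough to carry out the harmonic replacement with $L^{p'}$ bounds. The Dirichlet problem in a ball need not provide them, so we first subtract a function defined through the semigroup.

\begin{proposition}\label{prop:dual}
Let $2<p<\infty$, and assume \eqref{UE} and $(R_p)$. For every ball $B$ and every $f\in\cF$, there is $w\in\cF$ such that $f-w$ is harmonic in $B$ and
\[
\fint_B\big(r^{-1}|w|+|\nabla w|\big)\,d\mu\lesssim\Big(\fint_B|\nabla f|^{p'}d\mu\Big)^{1/p'}.
\]
\end{proposition}

\begin{proof}
Put $S=(r^{-2}+\cL)^{1/2}$. The operator $r^{-1}S^{-1}$ is a contraction on every $L^a$. By the binomial series, $\cL^{1/2}S^{-1}=(I-r^{-2}S^{-2})^{1/2}$ has norm at most $2$ there. Since \eqref{UE} implies $(R_{p'})$, we have
\begin{equation}\label{S}
r^{-1}\|S^{-1}h\|_a+\||\nabla S^{-1}h|\|_a\lesssim\|h\|_a,\qquad a\in\{p,p'\},\ h\in L^2\cap L^a.
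\end{equation}
Let $X=\||\nabla f|\|_{L^{p'}(B)}$ and $\Lambda(v)=\int_B\Gamma(f,v)\,d\mu$ for $v\in\cF$. There is $g\in L^2$ such that $\Lambda(v)=\langle g,Sv\rangle$ for all $v\in\cF$. Since $|\Lambda(v)|\le X\||\nabla v|\|_p$, the case $a=p$ of \eqref{S} and duality give $\|g\|_{p'}\lesssim X$. Define
\[
w_1=S\int_0^{r^2}e^{-t\cL}g\,dt=S^{-1}\Big(r^{-2}\int_0^{r^2}e^{-t\cL}g\,dt+g-e^{-r^2\cL}g\Big)\in\cF.
\]
The case $a=p'$ of \eqref{S} gives
\begin{equation}\label{w1}
r^{-1}\|w_1\|_{p'}+\||\nabla w_1|\|_{p'}\lesssim X.
\end{equation}
By the spectral theorem,
\[
\cE(w_1,v)=\langle g-e^{-r^2\cL}g,Sv\rangle=\Lambda(v)-\Lambda(e^{-r^2\cL}v),\qquad v\in\cF.
\]

Let $v\in\cF_0(B)$. By \eqref{UE}, $\|p_{r^2/2}(\cdot,y)\|_p\lesssim|B|^{-1/p'}$ for a.e.\ $y\in B$. Using $(G_p)$, this bound and \eqref{sob} in turn,
\[
|\Lambda(e^{-r^2\cL}v)|\lesssim\frac Xr\|e^{-r^2\cL/2}v\|_p\lesssim\frac Xr|B|^{-1/p'}\|v\|_1\lesssim X|B|^{1/2-1/p'}\||\nabla v|\|_2.
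\]
Hence there is $w_2\in\cF_0(B)$ such that $\cE(w_2,v)=\Lambda(e^{-r^2\cL}v)$ for all $v\in\cF_0(B)$, and
\begin{equation}\label{w2}
r^{-1}\|w_2\|_2+\||\nabla w_2|\|_2\lesssim X|B|^{1/2-1/p'}.
\end{equation}
Put $w=w_1+w_2$. For $v\in\cF_0(B)$ we have $\cE(w,v)=\Lambda(v)=\cE(f,v)$, so $f-w$ is harmonic in $B$. The estimate follows from \eqref{w1}, \eqref{w2} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
That (i) implies (ii) follows from Theorem \ref{thm:A} if $p=2$, and from Proposition \ref{prop:harm} if $p>2$.

Assume (ii). Then $(P_2)$ holds and harmonic functions are H\"older continuous \cite{St}. Lemma \ref{lem:I}(b) gives $(I_2)$, which proves (i) if $p>2$. If $p=2$, recall that $|\nabla f|$ is dominated by the pointwise Lipschitz constant of a Lipschitz function $f$ \cite{KoZ}. By \cite{KZ}, there is thus $q<2$ such that $(P_q)$ holds for Lipschitz functions, with this constant in place of $|\nabla f|$. That suffices for the proof of Lemma \ref{lem:I}(b), so (i) holds again.

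Next we deduce (iii) from (i) and (ii). Only $p>2$ needs an argument, and then $(R_p)$ holds by \cite[Theorem 1.9]{CJKS}. Given $f\in\cF$, apply Proposition \ref{prop:dual} on $20B$, and \eqref{harmP} to $u=f-w$. We obtain
\[
\fint_B|f-f_B|\,d\mu\lesssim\fint_B|w|\,d\mu+r\fint_{20B}\big(|\nabla f|+|\nabla w|\big)\,d\mu\lesssim r\Big(\fint_{20B}|\nabla f|^{p'}d\mu\Big)^{1/p'},
\]
and $(P_{p'})$ follows.

Finally, (iii) implies (iv) because $p'\le p$, and (iv) implies (ii) by \eqref{bcf}. Lemma \ref{lem:I}(a) now gives \eqref{main}.
\end{proof}

\section{Riesz transform estimates without the Gaussian upper bound}\label{sec:surface}

We prove Theorem \ref{thm:C}(a). Spaces with sub-Gaussian heat kernel estimates are not candidates, since $(R_p)$ fails on them for $p>2$ \cite{Fe}. Instead we add to the plane nested grids of thin roads, which shorten distances but carry little area. The result is a conformal deformation by a Muckenhoupt weight which is not a strong $A_\infty$ weight in the sense of David and Semmes \cite{DS}.

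On $\R^2$, write $\|x\|=\max(|x_1|,|x_2|)$ and $Q(x,s)=\{y:\|y-x\|<s\}$. Let $\nabla_0$ and $\Delta_0$ be the Euclidean gradient and the non-negative Euclidean Laplacian. Put $\ell_0=1$ and $\ell_k=8^k\ell_{k-1}$, and let $k(s)$ be the least $k\ge0$ with $s\le\ell_k$. The grids
\[
H_k=\{x:\ x_1\in\ell_k\Z\ \text{ or }\ x_2\in\ell_k\Z\}
\]
decrease with $k$. Fix a smooth $\phi:\R\to[0,1]$, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$, and define
\[
v_k(x)=\prod_{i=1}^2\phi\Big(\frac{\dist(x_i,\ell_k\Z)}{\ell_{k-1}}\Big)\quad(k\ge1),\qquad\rho_k=\exp\Big(\sum_{j>k}v_j\Big),\qquad\rho=\rho_0.
\]
Each $v_k$ is smooth and vanishes on $H_k$ and on $Q(0,\ell_{k-1}/2)$. So the sums are locally finite, and $\rho$ is smooth.

Let $M$ be $\R^2$ with the metric $\rho^2(dx_1^2+dx_2^2)$. It is complete because $\rho\ge1$. Its curvature $\rho^{-2}\Delta_0\log\rho$ is bounded because $|\Delta_0v_k|\lesssim\ell_{k-1}^{-2}$. Moreover,
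\[
d\mu=\rho^2dx,\qquad|\nabla f|=\rho^{-1}|\nabla_0f|,\qquad\cE(f,f)=\int_{\R^2}|\nabla_0f|^2dx,
\]
and $\cF=H^1(\R^2)\cap L^2(\mu)$ by completeness. Since $|\nabla_0v_j|\lesssim1/\ell_{j-1}$, we have, uniformly in $k$,
\begin{equation}\label{slow}
\rho_k(y)\simeq\rho_k(x)\qquad\text{if }\|x-y\|\lesssim\ell_k.
\end{equation}

The next lemma says that at scale $\ell_k$ the typical size of $\rho$ is $e^k\rho_k$, whereas distances only see $\rho_k$.

\begin{lemma}\label{lem:surface}
Let $x\in\R^2$, $s>0$ and $k=k(s)$.
\begin{enumerate}
\item[(a)] For every $a\in\R$, $\fint_{Q(x,s)}\rho^a\,dy\simeq(e^k\rho_k(x))^a$, with constants depending only on $a$. In particular, every real power of $\rho$ belongs to every Muckenhoupt class $A_q$, $1<q<\infty$.
\item[(b)] If $\|x-y\|=s$, then $d(x,y)\simeq s\rho_k(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\le1$ both claims follow from \eqref{slow}. So let $k\ge2$, and note that $\ell_{k-1}<s\le\ell_k$.

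(a) We have $\rho=e^k\rho_k\exp(-\sum_{j\le k}(1-v_j))$ and $0\le1-v_j\le\one_{N_j}$, where $N_j$ is the closed $\ell_{j-1}$-neighbourhood of $H_j$. This set is $\ell_j$-periodic, is a union of cells of $H_{j-1}$, and fills a proportion at most $4\cdot8^{-j}$ of each cell of $H_j$. Hence $N_1,\dots,N_{k-1}$ are independent for the normalised Lebesgue measure on any cell $Q$ of $H_{k-1}$, and
\[
\fint_Q\exp\Big(|a|\sum_{j\le k}\one_{N_j}\Big)dy\le e^{|a|}\prod_{j\ge1}\big(1+4\cdot8^{-j}e^{|a|}\big)<\infty.
\]
The cells which meet $Q(x,s)$ lie in $Q(x,2s)$. With \eqref{slow}, this gives the upper bound. The lower bound follows from the upper bound for $-a$ by Cauchy--Schwarz.

(b) On $Q(x,s)$ we have $\rho\ge\rho_k\gtrsim\rho_k(x)$, which gives the lower bound. For the upper bound, note that $\rho\le e^k\rho_k$ everywhere, and that $\rho=\rho_j\le e^{k-j}\rho_k$ on $H_j$ for $j\le k$. Go from $x$ to $H_1$, then along $H_1$ to $H_2$, and so on up to $H_{k-1}$, using at the $j$-th step a segment of Euclidean length at most $\ell_j$. By \eqref{slow}, the Riemannian length of this path is at most a constant times
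\[
\rho_k(x)\sum_{j=1}^{k-1}e^{k-j+1}\ell_j\lesssim\ell_{k-1}\rho_k(x).
\]
Do the same from $y$. The two endpoints can be joined inside $H_{k-1}$, where $\rho\le e\rho_k$, by a path of Euclidean length $\lesssim s$.
\end{proof}

\begin{proposition}\label{prop:vol}
The surface $M$ satisfies \eqref{VDnu} for every $\nu>2$, but it does not satisfy \eqref{DUE}.
\end{proposition}

\begin{proof}
Fix $x$ and put $R(s)=s\rho_{k(s)}(x)$. Let $s\le s'$ and $n=k(s')-k(s)$. Then $s'/s\ge8^{n(n-1)/2}$, so $e^n\le C_\eta(s'/s)^\eta$ for each $\eta\in(0,1)$, and
\begin{equation}\label{R}
C_\eta^{-1}(s'/s)^{1-\eta}\le e^{-n}s'/s\le R(s')/R(s)\le s'/s.
\end{equation}
The function $R$ is piecewise linear, jumps only downwards, and goes from $0$ to $\infty$. So for each $r>0$ there is a least $s$ with $R(s)=r$, and this $s$ increases with $r$. By \eqref{R} and Lemma \ref{lem:surface}(b),
\[
Q(x,s/C)\subset B(x,r)\subset Q(x,Cs),
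\]
with $C$ independent of $x$ and $r$. Lemma \ref{lem:surface}(a) then gives $V(x,r)\simeq e^{2k(s)}r^2$. If $r\le r'$ correspond to $s\le s'$, we conclude from \eqref{R} that
\[
V(x,r')/V(x,r)\simeq e^{2n}(r'/r)^2\lesssim(r'/r)^{2+2\eta/(1-\eta)}.
\]
This proves the first claim.

Since $\rho_k(0)=1$ for all $k$, we have $d(0,y)\simeq\|y\|$. So $f_k(y)=(1-\|y\|/\ell_k)_+$ is supported in a ball of radius $\simeq\ell_k$. Now $\cE(f_k,f_k)=4$, whereas $\|f_k\|_2^2\gtrsim e^{2k}\ell_k^2$ by Lemma \ref{lem:surface}(a). Hence \eqref{sob} fails, and so does \eqref{DUE}.
\end{proof}

\begin{proposition}\label{prop:riesz}
The surface $M$ satisfies $(R_p)$ for every $p\in(1,\infty)$.
\end{proposition}

\begin{proof}
We use Stein's method of complex interpolation. The norms $\|\cdot\|_q$ refer to $\mu$. Let $A=\eps+\cL$ with $\eps>0$. For $y\in\R$, the norm of $A^{iy}$ on $L^p(\mu)$ is $\lesssim e^{C|y|}$, uniformly in $\eps$ \cite{Cow}. By Lemma \ref{lem:surface}(a) and weighted Calder\'on--Zygmund theory \cite[Chapter V]{Ste}, the same bound holds for $\Delta_0^{iy}$ on each space $L^q(\rho^adx)$, $1<q<\infty$, $a\in\R$. The Euclidean Riesz transforms are bounded on these spaces too.

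For $f,h\in C_c^\infty(\R^2)$ and $0\le\operatorname{Re}z\le1$, put
\[
F(z)=e^{z^2}\int_{\R^2}(A^{-z}f)\;\Delta_0^z\big(\rho^{2-2z}h\big)\,dx.
\]
Note that $L^2(\mu)\subset L^2(dx)$. As functions of $z$ with values in $L^2(dx)$, both factors in the integral are continuous on the strip, holomorphic inside it, and of at most polynomial growth. So $F$ is bounded, continuous, and holomorphic inside the strip.

For $z=iy$, H\"older's inequality gives
\[
|F(iy)|\le e^{-y^2}\|A^{-iy}f\|_p\,\big\|\Delta_0^{iy}(\rho^{2-2iy}h)\big\|_{L^{p'}(\rho^{2-2p'}dx)}\lesssim\|f\|_p\|h\|_{p'}.
\]
For $z=1+iy$, put $u=A^{-z}f$ and $b=\Delta_0^{iy}(\rho^{-2iy}h)$. Then $u$ lies in the domain of $\cL$, and $b\in H^2(\R^2)\cap L^2(\mu)\subset\cF$. Therefore
\[
\int u\,\Delta_0b\,dx=\int\nabla_0u\cdot\nabla_0b\,dx=\int(\cL u)\,b\,d\mu.
\]
Since $\cL A^{-1}$ has norm at most $2$ on $L^p(\mu)$, we obtain $|F(1+iy)|\lesssim\|f\|_p\|h\|_{p'}$.

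The three lines theorem gives the same bound for $F(1/2)$. By duality,
\[
\|\Delta_0^{1/2}A^{-1/2}f\|_{L^p(\rho^{2-p}dx)}\lesssim\|f\|_p.
\]
Applying the Euclidean Riesz transforms, we get, uniformly in $\eps$,
\[
\||\nabla A^{-1/2}f|\|_p=\||\nabla_0A^{-1/2}f|\|_{L^p(\rho^{2-p}dx)}\lesssim\|f\|_p.
\]
This extends to $f\in L^2\cap L^p$ by density. If $f=\cL^{1/2}v$ with $v\in\cF$, then $\nabla A^{-1/2}f\to\nabla v$ in $L^2$ as $\eps\to0$, and Fatou's lemma gives $(R_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}{\rm(a)}]
By Proposition \ref{prop:riesz}, $(G_p)$ holds for every $p\in(1,\infty)$. If $(P_q)$ held for some finite $q$, then \eqref{bcf} would give \eqref{DUE}, contrary to Proposition \ref{prop:vol}.
\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:C}{\rm(b)} and {\rm(c)}]
For $a>0$, let $M_a$ be $\R$ with $d\mu=w\,dx$, where $w(x)=(1+x^2)^{a/2}$, and $\cE(f,f)=\int|f'|^2d\mu$. Then $V(x,r)\simeq r(1+|x|+r)^a$, so \eqref{VDnu} holds with $\nu=1+a$. Taking $E=(0,\infty)$, $s=1$ and $B=(-r,r)$ with $r\to\infty$, we see that \eqref{I} fails for $\theta<1+a$. By Lemma \ref{lem:I}(b),
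\begin{equation}\label{fail}
(P_q)\text{ fails on }M_a\text{ for }q<1+a.
\end{equation}

The weight increases on $[0,\infty)$, so $\int_b^c|f-f(c)|\,d\mu\le(c-b)\int_b^c|f'|\,d\mu$ for $0\le b<c$. The weighted half-line thus satisfies $(P_1)$, hence \eqref{sob}. If $f$ is supported in $B(x,r)$ with $x\ge0$, the two functions $y\mapsto f(\pm y)$ on the half-line are supported in $B(x,r)\cap[0,\infty)$. It follows that \eqref{sob}, hence \eqref{DUE}, holds on $M_a$.

Let $p>2$. We claim that $(G_p)$ holds if $a=p-1$ or $a<1/(p-1)$. Since $(P_2)$ holds uniformly on balls of bounded radius, \cite[Theorem 1.6]{CJKS} reduces $(G_p)$ to the inequality
\begin{equation}\label{RHp}
\Big(\fint_B|u'|^pd\mu\Big)^{1/p}\lesssim\frac1r\fint_{2B}|u|\,d\mu
\end{equation}
for $u$ harmonic in $2B$. We may assume that $B=B(x,r)$ with $x\ge0$, and that $u=h-c$, where $h(y)=\int_0^yw^{-1}$ and $c\in\R$.

If $r\le2(1+x)/3$, then $w\simeq w(x)$ on $B$. The left-hand side of \eqref{RHp} is then $\simeq1/w(x)$, and the right-hand side is $\gtrsim1/w(x)$. Otherwise $r>2/3$, $B\subset(-3r,3r)$ and $2B\supset(-r/2,r/2)$. As $h$ is odd and increasing, the right-hand side is $\gtrsim h(r/4)/r$. The left-hand side is at most a constant times
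\[
\Big(r^{-1-a}\int_0^{3r}w^{1-p}\,dy\Big)^{1/p}.
\]
These two quantities are both $\simeq r^{-1}$ if $a=p-1$, and both $\simeq r^{-a}$ if $a<1/(p-1)$. This proves the claim.

For (b), take $a=p-1$. By \eqref{fail}, $(P_2)$ fails, and hence so does \eqref{LE}. For (c), take $a$ with $q-1<a<p'-1=1/(p-1)$. Then $\nu<p$, so $(P_{p'})$ holds by Theorem \ref{thm:B}, while $(P_q)$ fails by \eqref{fail}.
\end{proof}

\appendix

\section{Local self-improvement of reverse H\"older inequalities}

The following fact is classical; see \cite{IN} and \cite[Appendix B]{BCF}. We prove the local form used above.

\begin{lemma}\label{lem:RH}
Let $1<q<p<\infty$ and $\lambda\ge1$. Suppose that $0\le g\in L^p_{\loc}(2B)$ satisfies $(\fint_{B'}g^pd\mu)^{1/p}\lesssim(\fint_{\lambda B'}g^qd\mu)^{1/q}$ for all balls $B'$ with $\lambda B'\subset2B$. Then
\[
\Big(\fint_Bg^pd\mu\Big)^{1/p}\lesssim\fint_{2B}g\,d\mu.
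\]
\end{lemma}

\begin{proof}
Put $m=\fint_{2B}g\,d\mu$ and $\Phi(a)=(|B|^{-1}\int_{aB}g^pd\mu)^{1/p}$. Define $\delta\in(0,1)$ by $1/q=\delta+(1-\delta)/p$. For $1\le a<b\le3/2$, cover $aB$ by $\lesssim(b-a)^{-\nu}$ balls of radius $(b-a)r/\lambda$ centred in $aB$. The hypothesis, doubling and H\"older's inequality give
\[
\Phi(a)\lesssim(b-a)^{-2\nu}\Big(\frac1{|B|}\int_{bB}g^qd\mu\Big)^{1/q}\lesssim(b-a)^{-2\nu}m^\delta\,\Phi(b)^{1-\delta}.
\]
Iterating along $a_n=(3-2^{-n})/2$, we obtain
\[
\Phi(1)\le\Phi(3/2)^{(1-\delta)^k}\prod_{n=0}^{k-1}\big(C4^{\nu n}m^\delta\big)^{(1-\delta)^n}.
\]
Since $\Phi(3/2)<\infty$, letting $k\to\infty$ gives $\Phi(1)\lesssim m$.
\end{proof}

\end{document}
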